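\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}

\title[On Tomasini's classification]{Restriction to Levi subalgebras: a correction and a short proof of Tomasini's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weight modules over a simple complex Lie algebra can be sorted by their restrictions to Levi subalgebras. Tomasini attached a category to each pair of complementary standard Levi subalgebras and stated a classification of its simple objects. We show that this statement is false. It becomes true if the highest weight vectors for one Levi subalgebra are required to be stable under the other, a condition which every simple object of degree $1$ satisfies. We give a short proof of the corrected theorem, and we determine when the original category is non-zero.
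\end{abstract}

\maketitle

\section{Introduction}

A simple module of infinite dimension need not be semisimple over a Levi subalgebra, and one may hope that a good branching rule singles out a small family of modules. With this aim, Tomasini \cite{To10,To13} divided a basis $\Phi$ of the root system of a simple Lie algebra $\fg$ into two non-empty parts $\theta$ and $\Sigma$, with Levi subalgebras $\fl_\theta$ and $\fl_\Sigma$. His category $\cO_{\Phi,\theta}$ consists of the weight modules which are cuspidal for $\fl_\Sigma$ and are direct sums of simple highest weight modules for $\fl_\theta$.

His main theorem \cite[Theorem 4.29]{To13} leaves aside the pairs $(\fg,\Sigma)$ of Table \ref{tab} below and makes three assertions.
\begin{enumerate}
\item The category is non-zero exactly when $\Sigma$ is connected and either $\fg$ has type $A$, or $\fg$ has type $C$ and $\Sigma$ contains the long simple root.
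\item Its simple objects then have degree $1$ (their weight spaces are lines), unless $\fg=A_n$ with $n>2$ and $\Sigma$ is a single end node.
\item Every simple module of degree $1$ lies in some category $\cO_{\Phi,\theta}$.
\end{enumerate}
\emph{Assertions (1) and (2) are false, so the theorem cannot be proved as stated.} Section \ref{ssec:cex} gives a counterexample to (2) for $\mathfrak{sl}_3$ and to (1) for $G_2$, and locates the faulty step. This leaves the following question.

\smallskip
{\bf Problem:} For which modules in $\cO_{\Phi,\theta}$ does the classification hold?
\smallskip

Call a module in $\cO_{\Phi,\theta}$ \emph{strict} if the span of its $\fl_\theta$-highest weight vectors is stable under $\fl_\Sigma$. We prove all three assertions for strict modules, with the same excluded pairs (Theorem \ref{thm:main}). Simple objects of degree $1$ are always strict, so no weaker hypothesis can yield (2). We also find the correct form of (1) for the whole category (Theorem \ref{thm:whole}).

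The argument of \cite{To13} eliminates a table of diagrams case by case, and then solves linear systems involving structure constants in types $A$ and $C$. We replace both steps by one remark: an element of $\cU(\fg)$ which kills the $\fl_\theta$-highest weight vectors and commutes with the negative root vectors of $\fl_\theta$ kills the whole module. Applied to a root vector, it shows that the possible $\Sigma$ can be read off the highest root. Applied to a $2\times2$ minor, it leads to degree $1$. We use neither the results of \cite{To13} nor the classification of the modules of degree $1$. We know of no other proof or correction of the theorem.

Several ingredients are borrowed. Tomasini noticed, from explicit formulas, that his examples have the property we call strictness \cite[\S3.4.4]{To13}, and Lemma \ref{lem:scalar} adapts the computation in \cite[Lemmas 4.7 and 4.15]{To13}. The examples themselves are due to Benkart, Britten and Lemire \cite{BBL97}. The vanishing of $2\times2$ minors is familiar from the Joseph ideal \cite{Jo76,ESS}. The counterexamples rest on the well known principle that generalised Verma modules with generic parameter have semisimple restrictions (see for instance \cite{KOSS}).

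Section 2 collects the background. Section 3 contains the counterexamples and the first properties of strict modules. The classification is proved in Section 4, and Section 5 returns to the whole category.

\smallskip
{\bf Conventions:} The ground field is $\C$ and $\fg$ is simple of finite dimension. The simple roots $e_1,\dots,e_n$ are numbered as in \cite{Bo}, with $n\ge3$ for $B_n$, $n\geq2$ for $C_n$ and $n\ge4$ for $D_n$. All that we say about \cite{To13}, including the numbering, refers to its arXiv version.

\section{Weight modules}

Fix a Cartan subalgebra $\fh$, its root system $\cR$ and a basis $\Phi$. Choose root vectors $X_\gamma$ such that $H_\gamma=[X_\gamma,X_{-\gamma}]$ is the coroot of $\gamma$. For $S\subset\Phi$, put $\langle S\rangle=\cR\cap\Z S$ and let $\fl_S=\fl_S^-\oplus\fh\oplus\fl_S^+$ be the Levi subalgebra with roots $\langle S\rangle$.

Given $\theta\subset\Phi$, we write $\Sigma=\Phi\setminus\theta$ and $\fl=\fl_\Sigma$. We denote by $\fl'$ the derived algebra of $\fl$, and by $\fn$ the span of the $X_\gamma$ with $\gamma$ positive and not in $\langle\Sigma\rangle$. We shall constantly use that
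\[
\fl_\theta^+\subset\fn,\qquad [\fl_\Sigma^{\pm},\fl_\theta^{\mp}]=0,\qquad \Z\Sigma\cap\Z\theta=0 .
\]

\subsection{Fernando's results}

\begin{defi}
A \emph{weight module} is a finitely generated $\fh$-diagonalizable module whose weight spaces $M_\mu$ have finite dimension. Its \emph{degree} is $\sup_\mu\dim M_\mu$. It is \emph{$\Sigma$-cuspidal} if $X_\alpha$ acts injectively for each $\alpha\in\langle\Sigma\rangle$, and \emph{cuspidal} if all root vectors of the algebra acting on it do so.
\end{defi}

On a $\Sigma$-cuspidal module these $X_\alpha$ are bijective, because $M_\mu$ and $M_{\mu+\alpha}$ inject into each other. For an $\fl$-module $C$, let $V(C)=\cU(\fg)\otimes_{\cU(\fl\oplus\fn)}C$, where $\fn C=0$. We write $M^{\fn}$ for the space of vectors of $M$ killed by $\fn$.

\begin{theo}[Fernando {\cite[2.3, 3.8, 4.18, 4.21, 5.2]{Fe90}}; for (c) also Futorny \cite{Fu}]\label{thm:Fe}\hfill
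\begin{enumerate}
\item[(a)] On a simple weight module, a root vector is either injective or locally nilpotent.
\item[(b)] If $C$ is a simple weight $\fl$-module, then $V(C)$ is a weight module with a unique maximal submodule, and the simple quotient $L(C)$ satisfies $L(C)^{\fn}=C$. For any simple weight $\fg$-module $M$, the $\fl$-module $M^{\fn}$ is zero or simple.
\item[(c)] Every simple weight $\fg$-module is isomorphic to $L(C)$ for some basis $\Phi$, some $\Sigma\subset\Phi$ and some simple cuspidal $\fl_\Sigma$-module $C$.
\item[(d)] Weight modules have finite length.
\item[(e)] A simple Lie algebra with a simple cuspidal module has type $A$ or $C$.
\end{enumerate}
\end{theo}

By (a), the module $L(C)$ is $\Sigma$-cuspidal whenever $C$ is cuspidal.

\begin{coro}\label{cor:AC}
If $\fg$ has a non-zero $\Sigma$-cuspidal module, then every connected component of $\Sigma$ has type $A$ or $C$.
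\end{coro}
\begin{proof}
Under a simple ideal of $\fl'$, a non-zero weight vector generates a cuspidal weight module. This has a simple submodule by (d), and (e) applies.
\end{proof}

\subsection{Modules coming from the Weyl algebra}\label{ssec:Weyl}

We call $(\fg,\Sigma)$ \emph{admissible} in the following two cases:
\begin{itemize}
\item $\fg=A_n$ and $\Sigma=\{e_p,\dots,e_{q-1}\}$ with $1\le p<q\le n+1$; we put $N=n+1$.
\item $\fg=C_n$ and $\Sigma=\{e_p,\dots,e_n\}$ with $1\le p\le n$; we put $N=q=n$.
\end{itemize}
As usual $e_i=\epsilon_i-\epsilon_{i+1}$ for $i<N$, and $e_n=2\epsilon_n$ in type $C$.

\begin{lemm}[Benkart, Britten, Lemire \cite{BBL97}]\label{lem:Weyl}
For an admissible pair, there is a simple cuspidal $\fl$-module $C$ such that $L(C)$ has degree $1$.
\end{lemm}
\begin{proof}
Realize $\fg$ by differential operators in $x_1,\dots,x_N$. Up to scalars, the root vectors are the $x_i\partial_j$ with $i\ne j$, together with the $x_ix_j$ and $\partial_i\partial_j$ in type $C$. The algebra $\fh$ is spanned by the $x_i\partial_i-x_j\partial_j$ in type $A$ and by the $x_i\partial_i+\frac12$ in type $C$. Consider the vector $v=\prod_{i<p}x_i^{-1}\prod_{p\le i\le q}x_i^{1/2}$ of
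\[
\bigotimes_{i<p}\bigl(\C[x_i^{\pm1}]/\C[x_i]\bigr)\otimes\bigotimes_{p\le i\le q}x_i^{1/2}\C[x_i^{\pm1}]\otimes\bigotimes_{i>q}\C[x_i].
\]
The module $\cU(\fg)v$ is spanned by monomials, all of the same total degree in type $A$. They have distinct weights, so $\cU(\fg)v$ has degree $1$.

The root vectors of $\fl$ involve only the variables $x_p,\dots,x_q$, so $C=\cU(\fl)v$ is cuspidal. It is simple: each of its monomials is reached from $v$ by a product of root vectors, and the opposite root vectors lead back to a non-zero multiple of $v$. A root vector of $\fn$ has a factor $x_i$ with $i<p$ or $\partial_j$ with $j>q$, so it kills $v$. Hence $\fn C=0$. Thus $\cU(\fg)v$ is a non-zero quotient of $V(C)$, and it maps onto $L(C)$.
\end{proof}

\section{The category $\cO_{\Phi,\theta}$}

\subsection{Definition and generic objects}

\begin{defi}[Tomasini {\cite[Definition 3.6]{To13}}]
The objects of $\cO_{\Phi,\theta}$ are the $\Sigma$-cuspidal weight $\fg$-modules which, over $\fl_\theta$, are direct sums of simple highest weight modules for the basis $\theta$.
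\end{defi}

For generic weights the second condition holds automatically.

\begin{lemm}\label{lem:generic}
Let $C$ be a simple cuspidal $\fl$-module having a weight $\mu$ such that $\mu(H_\gamma)\notin\Z$ for all $\gamma\in\langle\theta\rangle$. Then $L(C)$ belongs to $\cO_{\Phi,\theta}$.
\end{lemm}
\begin{proof}
We know that $L(C)$ is $\Sigma$-cuspidal. Its weights lie in $\mu+\Z\Phi$, so they all satisfy the hypothesis made on $\mu$. A Verma module of $\fl_\theta$ with such a highest weight is simple, and projective in the BGG category of $\fl_\theta$ \cite[Theorem 4.8 and Proposition 3.8]{Hu08}. Since $\fn$ acts locally finitely on $V(C)$, each weight vector of $L(C)$ generates an $\fl_\theta$-module in that category. This module has finite length and its composition factors are projective, so it is semisimple. Thus $L(C)$ is a sum, and therefore a direct sum, of simple Verma modules.
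\end{proof}

\subsection{Two counterexamples}\label{ssec:cex}

Let $\fg=\mathfrak{sl}_3$, $\Sigma=\{e_1\}$ and $\theta=\{e_2\}$. Define a simple cuspidal $\fl$-module $C$ with basis $(v_k)_{k\in\Z}$ by
\begin{align*}
E_{12}v_k&=(\tfrac12-k)v_{k+1}, & H_{e_1}v_k&=2k\,v_k,\\
E_{21}v_k&=(\tfrac12+k)v_{k-1}, & H_{e_2}v_k&=(\tfrac13-k)v_k .
\end{align*}
By Lemma \ref{lem:generic}, $L(C)$ is a simple object of $\cO_{\Phi,\theta}$. Its vectors $u=E_{31}v_0$ and $u'=E_{32}v_{-1}$ have the same weight. Since $E_{13}$ and $E_{23}$ kill $C$, we get
\begin{align*}
E_{23}u&=E_{21}v_0=\tfrac12v_{-1}, & E_{23}u'&=H_{e_2}v_{-1}=\tfrac43v_{-1},\\
E_{13}u&=(H_{e_1}+H_{e_2})v_0=\tfrac13v_0, & E_{13}u'&=E_{12}v_{-1}=\tfrac32v_0 .
\end{align*}
As $\frac12\cdot\frac32\neq\frac43\cdot\frac13$, the vectors $u$ and $u'$ are independent. So $L(C)$ does not have degree $1$, contrary to assertion (2).

Next let $\fg=G_2$ and $\Sigma=\{e_1\}$. Take the same module over $\fl'\cong\mathfrak{sl}_2$, and let the centre of $\fl$ act by the character for which $H_{e_2}v_0=\frac13v_0$. Lemma \ref{lem:generic} shows that $\cO_{\Phi,\theta}$ is non-zero, contrary to assertion (1).

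\begin{rema}
The error in \cite{To13} lies in the proof of Lemma 4.6, where a semisimple $\fl_\theta$-module is declared simple because it is generated by one vector. That lemma would make $u$ a multiple of $u'$.
\end{rema}

\subsection{Strict modules}

For a $\fg$-module $M$, let $M^+$ be the space of vectors killed by $\fl_\theta^+$.

\begin{defi}
A module $M$ in $\cO_{\Phi,\theta}$ is \emph{strict} if $M^+$ is stable under $\fl$.
\end{defi}

A submodule of a strict module is strict. By Theorem \ref{thm:Fe}(d), a non-zero strict module therefore contains a simple one.

\begin{lemm}\label{lem:top}
Let $M$ be a simple weight module such that $C=M^+$ is non-zero and stable under $\fl$. Then $C=M^{\fn}$, and $C$ is a simple $\fl$-module. For distinct $\mu$, the spaces $\cU(\fl_\theta^-)C_\mu$ have no weight in common.
\end{lemm}
\begin{proof}
The annihilator $\mathfrak a$ of $C$ in $\fn$ is a subalgebra normalized by $\fl$. So $\fl_\Sigma^+\oplus\mathfrak a$ is a subalgebra. It contains all simple root vectors, hence equals $\fl_\Sigma^+\oplus\fn$. This gives $C\subset M^{\fn}$, and the other inclusion is clear. By Theorem \ref{thm:Fe}(b), $C$ is simple. Its weights thus lie in one coset of $\Z\Sigma$, so they are distinct modulo $\Z\theta$.
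\end{proof}

A module in $\cO_{\Phi,\theta}$ equals $\cU(\fl_\theta^-)M^+$. So for a simple strict module,
\begin{equation}\label{eq:dec}
M=\bigoplus_\mu\cU(\fl_\theta^-)C_\mu,\qquad\text{where } C=M^+=M^{\fn}.
\end{equation}

\subsection{The modules of degree $1$}

\begin{prop}\label{prop:deg1}
Let $M$ be a simple $\Sigma$-cuspidal module of degree $1$ with $M^+\ne0$. Then $M$ belongs to $\cO_{\Phi,\theta}$ and is strict.
\end{prop}
\begin{proof}
Put $C=M^+$ and let $\alpha\in\Sigma$. Since weight spaces are lines, $X_\alpha X_{-\alpha}$ and $X_{-\alpha}X_\alpha$ preserve every $\fh$-stable subspace of $M$. The bijection $X_{-\alpha}$ commutes with $\fl_\theta^+$, so $C=X_{-\alpha}C$ and $X_\alpha C=X_\alpha X_{-\alpha}C\subset C$. Thus $C$ is stable under $\fl$, and Lemma \ref{lem:top} applies.

Now consider the $\fl_\theta$-submodule $M'=\cU(\fl_\theta^-)C$. The operator $X_\alpha$ commutes with $\fl_\theta^-$ and $X_\alpha C=C$. So $M'=X_\alpha M'$ and $X_{-\alpha}M'=X_{-\alpha}X_\alpha M'\subset M'$. Hence $M'$ is a $\fg$-submodule, and \eqref{eq:dec} holds. Each non-zero summand is a highest weight $\fl_\theta$-module which meets $M^+$ only in the line $C_\mu$. It is therefore simple.
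\end{proof}

\section{Classification of the simple strict modules}

From now on, {\bf we assume that $\theta$ and $\Sigma$ are both non-empty}. We call $(\fg,\Sigma)$ \emph{exceptional} if $\fg=A_n$ with $n>2$ and $\Sigma$ is $\{e_1\}$ or $\{e_n\}$. Up to the end of Section \ref{ssec:C}, $M$ is a simple strict module and $C=M^+$. The classification will follow from three statements.

\begin{theo}\label{thm:A}
The pair $(\fg,\Sigma)$ is admissible or appears in Table \ref{tab}.
\end{theo}

\begin{theo}\label{thm:B}
If $(\fg,\Sigma)$ is admissible, then $C$ has degree $1$.
\end{theo}

\begin{theo}\label{thm:C}
If $(\fg,\Sigma)$ is admissible and not exceptional, then $M$ has degree $1$.
\end{theo}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\fg$ & $B_n$ & $D_n$ & $E_6$ & $E_7$\\
\hline
$\Sigma$ & $\{e_1\}$ & $\{e_1\}$, $\{e_{n-1}\}$, $\{e_n\}$ & $\{e_1\}$, $\{e_6\}$ & $\{e_7\}$\\
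\hline
\end{tabular}
\medskip
\caption{The pairs excluded in \cite{To13}}\label{tab}
\end{table}

\subsection{Proof of Theorem \ref{thm:A}}

Here is the remark announced in the introduction.

\begin{lemm}\label{lem:ann}
Let $D\in\cU(\fg)\fn$ commute with $X_{-\beta}$ for all $\beta\in\theta$. Then $D$ kills $M$, and so does its image under any inner automorphism of $\fg$.
\end{lemm}
\begin{proof}
By \eqref{eq:dec}, $DM=\cU(\fl_\theta^-)DC=0$. The annihilator of $M$ is a two-sided ideal. It is thus stable under the $\exp(\operatorname{ad}X_\gamma)^{\vphantom{1}}$ and, more generally, the $\exp(t\operatorname{ad}X_\gamma)$ with $t\in\C$, which generate the inner automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Start from the highest root $\sum_{\alpha\in\Phi}m_\alpha\alpha$, and subtract elements of $\theta$ as long as the result is a root. We end at a positive root $\gamma$ which still has coefficient $m_\alpha\geq1$ at each $\alpha\in\Sigma$, and such that $X_\gamma$ commutes with $X_{-\beta}$ for all $\beta\in\theta$. The simple algebra $\fg$ acts non-trivially on $M$, hence faithfully. So Lemma \ref{lem:ann} forces $X_\gamma\notin\fn$, that is,
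\[
\gamma=\sum_{\alpha\in\Sigma}m_\alpha\alpha .
\]
The support of a root is connected, so $\Sigma$ is connected. No root has a coefficient larger than $m_\alpha$ at $\alpha$, so $\gamma$ is the highest root of $\langle\Sigma\rangle$. By Corollary \ref{cor:AC}, $\Sigma$ has type $A$ or $C$.

If $\fg$ has type $A$ we are done. In the other types, the nodes with $m_\alpha=1$ are $e_n$ in $C_n$ and those listed in Table \ref{tab} (see the plates of \cite{Bo}); no two of them are adjacent. If $\Sigma$ has type $A$, all coefficients of $\gamma$ equal $1$, so $\Sigma$ consists of one of these nodes. If $\Sigma$ has type $C_k$ with $k\ge2$, its long simple root has coefficient $1$ in $\gamma$ and lies on a double edge. The only such node in the list is $e_n$ in $C_n$, so the pair is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The next lemma holds in every type.

\begin{lemm}\label{lem:scalar}
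Let $\alpha\in\langle\Sigma\rangle$ and $\beta\in\theta$ be such that $\alpha+\beta\in\cR$. There is a constant $c\ne0$, independent of $M$, such that for every weight $\mu$,
\[
c\,X_\alpha X_{-\alpha}v=(\mu-\alpha)(H_\beta)\,\mu(H_{\alpha+\beta})\,v\qquad(v\in C_\mu).
\]
\end{lemm}
\begin{proof}
Write $[X_\beta,X_{-\alpha-\beta}]=c_1X_{-\alpha}$ and $[X_{\alpha+\beta},X_{-\beta}]=c_2X_\alpha$, with $c_1c_2\ne0$. By \eqref{eq:dec} we have $M_{\mu-\alpha-\beta}=X_{-\beta}C_{\mu-\alpha}$, so $X_{-\alpha-\beta}v=X_{-\beta}w$ for some $w\in C_{\mu-\alpha}$. Applying $X_\beta$ and $X_{\alpha+\beta}$, which kill $C$, we obtain
\[
c_1X_{-\alpha}v=(\mu-\alpha)(H_\beta)\,w,\qquad \mu(H_{\alpha+\beta})\,v=c_2X_\alpha w .
\]
Now apply $c_2X_\alpha$ to the first equality and use the second.
\end{proof}

For an admissible pair we use the integers $p,q,N$ of Section \ref{ssec:Weyl}. Since $\theta\neq\emptyset$, {\bf we may assume that $p>1$}, after twisting by the diagram automorphism in type $A$ if necessary. Then $e_{p-1}\in\theta$ and $e_p\in\Sigma$.

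\begin{proof}[Proof of Theorem \ref{thm:B}]
Define $\Gamma\subset\langle\Sigma\rangle$ by
\[
\Gamma=\begin{cases}\{\epsilon_p-\epsilon_j: p<j\le q\}&\text{in type }A,\\
\{\epsilon_p+\epsilon_j: p\le j\le n\}&\text{in type }C.\end{cases}
\]
These roots are linearly independent. The $X_\alpha$ with $\alpha\in\Gamma$ commute, and together with the $X_{-\alpha}$ they generate $\fl'$. Each $\alpha+e_{p-1}$ is a root. So by Lemma \ref{lem:scalar}, $X_{-\alpha}$ acts on each weight space of $C$ as a multiple of $X_\alpha^{-1}$. If $v\in C$ is a non-zero weight vector, the vectors
\[
\Bigl(\prod_{\alpha\in\Gamma}X_\alpha^{k_\alpha}\Bigr)v,\qquad k\in\Z^\Gamma,
\]
therefore span an $\fl$-submodule, which must be $C$. Their weights are distinct.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{ssec:C}

Let $(\fg,\Sigma)$ be admissible and not exceptional, with $p>1$. Let
\[
\theta_0=\{e_j: j<p-1\text{ or }j>q\}
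\]
be the set of nodes of $\theta$ which are not adjacent to $\Sigma$.

\begin{lemm}\label{lem:far}
For $e_j\in\theta_0$ we have $X_{-e_j}C=0$.
\end{lemm}
\begin{proof}
Since $X_\alpha C=C$ for $\alpha\in\langle\Sigma\rangle$, it is enough to find one such $\alpha$ with $X_{-e_j}X_\alpha C=0$.

\smallskip
{\bf Type $A$.} If $n=2$ then $\theta_0$ is empty. Otherwise $1<p<n$, because the pair is not exceptional. We can then form the minor
\[
D=\det\begin{pmatrix}E_{p-1,p+1}&E_{p-1,p+2}\\ E_{p,p+1}&E_{p,p+2}\end{pmatrix}\in\cU(\fg).
\]
Its entries commute and its first row lies in $\fn$, so $D\in\cU(\fg)\fn$. The derivation $\operatorname{ad}E_{p,p-1}$ sends the first row to the second and kills the second. The derivation $\operatorname{ad}E_{p+2,p+1}$ sends the second column to minus the first and kills the first. The other $E_{i+1,i}$ with $i\ne p$ commute with all four entries. So Lemma \ref{lem:ann} applies to $D$. Conjugating by permutation matrices, we see that
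\[
E_{ab}E_{cd}=E_{ad}E_{cb}\quad\text{on $M$, for all distinct } a,b,c,d.
\]
In particular $E_{j+1,j}E_{p,p+1}=E_{j+1,p+1}E_{p,j}$ on $M$. The two factors on the right commute. The first is in $\fn$ if $j<p-1$, and the second is in $\fn$ if $j>q$. Hence $E_{j+1,j}E_{p,p+1}C=0$.

\smallskip
{\bf Type $C$.} Let $\omega$ be the symplectic form on $\C^{2n}$, and let $z_{\pm i}$ be a basis vector of weight $\pm\epsilon_i$. The formula
\[
Y(u,w)z=\omega(u,z)w+\omega(w,z)u
\]
defines the usual equivariant isomorphism $Y:S^2\C^{2n}\to\fg$. The $Y(u,w)$ with $u,w$ in a given isotropic subspace commute. For $\omega(u,w)=0$, consider the minor
\[
D(u,w)=Y(u,u)Y(w,w)-Y(u,w)^2\in\cU(\fg).
\]
First take $u=z_{p-1}$ and $w=z_p$. Then $Y(u,u)$ and $Y(u,w)$ lie in $\fn$, so $D(u,w)\in\cU(\fg)\fn$. For $\beta\in\theta$, the matrix $X_{-\beta}$ kills $w$ and sends $u$ to a multiple $sw$ of $w$. Therefore
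\[
[X_{-\beta},D(u,w)]=2sY(u,w)Y(w,w)-2sY(u,w)Y(w,w)=0,
\]
and Lemma \ref{lem:ann} applies. By Witt's theorem, the symplectic group is transitive on the linearly independent pairs $(u,w)$ with $\omega(u,w)=0$. So $D(u,w)$ kills $M$ for all these pairs.

Now take $u=z_{j+1}$, $u'=z_{-j}$ and $w=z_p$. They span an isotropic subspace of dimension $3$, so $M$ is killed by
\begin{multline*}
\tfrac12\bigl(D(u+u',w)-D(u,w)-D(u',w)\bigr)\\
=Y(u,u')Y(w,w)-Y(u',w)Y(u,w).
\end{multline*}
Here $Y(u,w)\in\fn$ since $j+1<p$, while $Y(u,u')$ and $Y(w,w)$ are root vectors for $-e_j$ and $2\epsilon_p\in\langle\Sigma\rangle$. Hence $X_{-e_j}X_{2\epsilon_p}C=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:far}, $\fl_{\theta_0}^-$ kills $C$. The positive roots of $\langle\theta\rangle$ outside $\langle\theta_0\rangle$ are
\[
\epsilon_i-\epsilon_p\quad(i<p)\qquad\text{and}\qquad\epsilon_q-\epsilon_i\quad(q<i\le N).
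\]
By the PBW theorem, $\cU(\fl_\theta^-)C_\mu$ is spanned by the images of $C_\mu$ under the ordered monomials in the corresponding negative root vectors. The roots above are linearly independent, so these monomials have distinct weights. As $\dim C_\mu\le1$ by Theorem \ref{thm:B}, the weight spaces of each summand of \eqref{eq:dec} are at most lines. Different summands share no weight, so $M$ has degree $1$.
\end{proof}

\subsection{Classification theorem}

We can now state the corrected form of \cite[Theorem 4.29]{To13}.

\begin{theo}\label{thm:main}
Let $\fg$ be simple and let $\emptyset\ne\theta\subsetneq\Phi$. Suppose that $(\fg,\Sigma)$ is not in Table \ref{tab}.
\begin{enumerate}
\item There is a non-zero strict module in $\cO_{\Phi,\theta}$ if and only if $(\fg,\Sigma)$ is admissible. In other words, either $\fg=A_n$ and $\fl'=A_m$ with $m<n$, or $\fg=C_n$ and $\fl'$ is the $\mathfrak{sl}_2$ of the long simple root or has type $C_k$ with $k<n$.
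\item If $(\fg,\Sigma)$ is admissible and not exceptional, a simple module in $\cO_{\Phi,\theta}$ has degree $1$ if and only if it is strict.
\item Every simple weight $\fg$-module of degree $1$ is a strict object of $\cO_{\Phi',\theta'}$ for some basis $\Phi'$ and some $\theta'\subset\Phi'$.
\end{enumerate}
\end{theo}
\begin{proof}
Proposition \ref{prop:deg1} applies to every simple object of $\cO_{\Phi,\theta}$ of degree $1$. It also applies to every $L(C)$ of degree $1$ with $C$ simple cuspidal, since $L(C)^+\supset C$. So (1) follows from Theorem \ref{thm:A} and Lemma \ref{lem:Weyl}, (2) from Theorem \ref{thm:C}, and (3) from Theorem \ref{thm:Fe}(c).
\end{proof}

\begin{rema}
The freedom allowed in (3) is necessary. Cuspidal modules require $\theta'=\emptyset$, finite dimensional modules require $\theta'=\Phi'$, and infinite dimensional lowest weight modules require $\Phi'\ne\Phi$.
\end{rema}

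\section{Non-strict modules in $\cO_{\Phi,\theta}$}

We finish with the correct form of assertion (1) for the whole category. The result also shows that assertion (2) fails for every pair to which it refers.

\begin{theo}\label{thm:whole}
Let $\emptyset\ne\theta\subsetneq\Phi$. The category $\cO_{\Phi,\theta}$ is non-zero if and only if every connected component of $\Sigma$ has type $A$ or $C$. In that case it contains simple modules which are neither strict nor of degree $1$.
\end{theo}
\begin{proof}
The condition is necessary by Corollary \ref{cor:AC}. Assume that it holds. Each simple ideal of $\fl'$ has a simple cuspidal module, by Lemma \ref{lem:Weyl} with $p=1$ and $q=N$. The tensor product of these modules, with the centre of $\fl$ acting by zero, is a simple cuspidal $\fl$-module $C$. Fix a weight $\mu$ of $C$.

Let $\chi$ be the sum of the fundamental weights attached to $\theta$. It defines a character of $\fl$, and $\chi(H_\gamma)>0$ whenever $X_\gamma\in\fn$. For $t\in\C$, let $C_t$ be the twist of $C$ by $t\chi$. For all but countably many $t$, the weight $\mu+t\chi$ satisfies the hypothesis of Lemma \ref{lem:generic}, so $L(C_t)$ lies in $\cO_{\Phi,\theta}$.

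Choose adjacent nodes $\alpha\in\Sigma$ and $\beta\in\theta$, and a non-zero $v\in C_\mu$. If $L(C_t)$ is strict, Lemma \ref{lem:scalar} gives
\[
c\,X_\alpha X_{-\alpha}v=(\mu+t\chi-\alpha)(H_\beta)\,(\mu+t\chi)(H_{\alpha+\beta})\,v .
\]
The left side does not depend on $t$ and the right side has degree $2$ in $t$. So this happens for at most two values of $t$. By Proposition \ref{prop:deg1}, a simple object which is not strict does not have degree $1$.
\end{proof}

\end{document}
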